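\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ques}{Question}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PQ}{\mathbb{P}^1(\mathbb{Q})}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Prep}{\mathrm{Prep}}

\title{Rational maps with many preperiodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many rational preperiodic points a rational map of degree $d$ over $\Q$ can have. Interpolation supplies $2d+1$. We show that for all large $d$ there is a map with at least $2d+cd^{1/3}$, where $c>0$ is an absolute constant. This gives a negative answer to the analogue for rational maps of a question of Doyle and Hyde.

For odd $d$ all these points can be made periodic. At the cost of a power of $\log d$ in the second term, we obtain infinitely many nonconjugate maps in each large degree.

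We also show that, for odd $d\ge3$, two polynomials of degree $d$ with different sets of preperiodic points can have more than $d^3$ of them in common. The lower bound of Doyle and Hyde was of order $d^2$.
\end{abstract}

\maketitle

\section{Introduction and Results}

This paper concerns two extremal problems in arithmetic dynamics, whose study in large degree was begun by Doyle and Hyde \cite{DH}. A point is {\em preperiodic} for a rational map $f$ if its forward orbit is finite. We write $\Prep(f)$ for the set of such points in $\mathbb{P}^1(\C)$, and put
\[
B'_d:=\sup_f\,\bigl|\Prep(f)\cap\PQ\bigr|,
\]
where $f$ runs over the maps in $\Q(x)$ with $2\le\deg f\le d$. Each of these sets is finite, by a theorem of Northcott \cite{No}. The uniform boundedness conjecture of Morton and Silverman \cite{MS} predicts that $B'_d$ is finite as well, but does not suggest its size. We denote by $B_d$ the corresponding supremum over polynomials, with the point $\infty$ left out of the count.

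Interpolation gives $B_d\ge d+1$ and $B'_d\ge 2d+1$. For the second bound, take a map with $d$ rational zeros, one of them $0$, and $d$ rational poles, one of them $\infty$, and scale it so that it fixes $1$. For polynomials, Doyle and Hyde proved that $B_d\ge d+\lfloor\log_2d\rfloor$, sharpening a consequence of work of Cohen, Shpilka and Tal \cite{CST}. They point out that their method seems to be confined to polynomials. For rational maps there are records in small degrees, found by computer \cite{BCHKW,Hu1,Hu2}. However, we know of no earlier lower bound for $B'_d-2d$ that tends to infinity.

Our main result gives such a bound, growing like a power of $d$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that, for every sufficiently large $d$, some map $f\in\Q(x)$ of degree $d$ has at least
\[
2d+c\,d^{1/3}
\]
preperiodic points in $\PQ$.
\end{thm}

The points that we construct all reach the same fixed point within two steps. A variant of the construction makes them periodic instead.

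\begin{thm}\label{thm:periodic}
There is an absolute constant $c>0$ such that, for every sufficiently large odd $d$, some map $f\in\Q(x)$ of degree $d$ has at least $2d+c\,d^{1/3}$ points of period $1$ or $2$ in $\PQ$.
\end{thm}

Both theorems are deduced in Section \ref{sec:main} from Proposition \ref{prop:ones} below.

The second problem compares two polynomials $P,Q\in\C[x]$ of degree at least $2$. Baker and DeMarco \cite{BD} showed that $\Prep(P)$ and $\Prep(Q)$ either coincide or have finite intersection. Following \cite{DH}, we put
\[
C_d:=\sup_{P,Q}\,\bigl|\Prep(P)\cap\Prep(Q)\cap\C\bigr|,
\]
where $2\le\deg P,\deg Q\le d$ and $\Prep(P)\ne\Prep(Q)$. The finiteness of $C_d$ was conjectured by DeMarco, Krieger and Ye \cite{DKY}; see \cite{DM,GY} for recent work on it. In the other direction, Doyle and Hyde showed that $C_d\ge d^2+4d+1$ for all $d\ge2$, and that $C_d\ge d^2+d\lfloor\log_2(d/4)\rfloor+1$ for infinitely many $d$. We show that the growth is at least cubic.

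\begin{thm}\label{thm:common}
For every odd $d\ge3$ there is a polynomial $P\in\Q[x]$ of degree $d$ such that $\Prep(P)\ne\Prep(-P)$ and
\[
\bigl|\Prep(P)\cap\Prep(-P)\cap\C\bigr|\ge d^3+d^2+1.
\]
Consequently $C_d>d(d-1)^2$ for all $d\ge3$.
\end{thm}

The polynomial $P$ is explicit. It is given, with the proof, in Section \ref{sec:common}.

\section{Definitions, Questions and Further Results}

In this section we recall the question behind Theorem \ref{thm:main}, describe our tools, and state a result on families of maps.

\medskip
\noindent{\bf Question DH} (Doyle and Hyde \cite[Section 1]{DH}).
{\em How fast does $B_d$ grow? In particular, is $B_d=d+O(\log d)$?}
\medskip

The second part asks whether interpolation is optimal up to a logarithmic error. For rational maps the corresponding statement is $B'_d=2d+O(\log d)$, and Theorem \ref{thm:main} shows that it is false. We do not address the question for polynomials.

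We write each point of $\PQ$ as a fraction in lowest terms with nonnegative denominator, and $\infty=1/0$. The {\em height} of $b=r/s$ is $H(b):=\max(|r|,s)$, and the {\em weight} of a finite set $S\subset\PQ$ is
\[
W(S):=\sum_{b\in S}H(b).
\]
For $a=p/q$ and $b=r/s$ we put $\Res(a,b):=qr-ps$. Up to sign, this is the resultant of the linear forms vanishing at $a$ and at $b$. For $a\ne b$ it is an integer with
\begin{equation}\label{eq:res}
1\le|\Res(a,b)|\le2H(a)H(b).
\end{equation}

The following proposition says that a rational function can have two fibres made up entirely of rational points, and still have a large prescribed set in a third.

\begin{prop}\label{prop:ones}
There are absolute constants $\delta>0$ and $d_0$ with the following property. Let $d\ge d_0$, and let $S\subset\PQ$ be a finite set with $W(S)\le\delta\sqrt d$. Then there are $2d$ distinct rational numbers $u_1,\dots,u_d,v_1,\dots,v_d$ in $(0,1)\setminus S$, and a nonzero $\lambda\in\Q$, such that
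\[
\varphi(x):=\lambda\prod_{i=1}^d\frac{x-u_i}{x-v_i}
\]
satisfies $\varphi(b)=1$ for all $b\in S$.
\end{prop}

This is proved in Section \ref{sec:ones}. It rests on the classical principle that many integers composed of few primes must satisfy a multiplicative relation. The number of rationals $a$ of height at most $N$ has order $N^2$. By \eqref{eq:res}, their resultants with a given $b$ involve only primes up to $2NH(b)$. So there is room for one relation that holds at many points $b$ at once.

The closest earlier argument that we know comes from discrete tomography. Alpers and Larman \cite{AL} used the pigeonhole principle on the subsets of a square grid to find two sets of $O(k^{3+\varepsilon})$ lattice points with the same X-rays in $k$ directions. Our count is a multiplicative version of theirs. Counting primes instead of lines removes the $\varepsilon$.

To obtain every large degree exactly, we replace the pigeonhole principle by the following theorem.

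\medskip
\noindent{\bf Theorem FR} (Frankl and R\"odl \cite{FR}; see also \cite[Theorem 2]{KL}).
{\em For $0<\varepsilon<\tfrac12$ there is $\gamma\in(0,1)$ with the following property. Let $e$ be an even integer with $\varepsilon n<e<(1-\varepsilon)n$. If a family of subsets of an $n$-element set has more than $(2-\gamma)^n$ members, then two of its members have a symmetric difference of size exactly $e$.}
\medskip

Theorem \ref{thm:main} provides individual maps. Using the additive count of Alpers and Larman itself, we lose a logarithm but gain a free parameter.

\begin{thm}\label{thm:family}
There is an absolute constant $c>0$ such that, for every sufficiently large $d$, there are infinitely many maps in $\Q(x)$ of degree $d$, no two of them conjugate under $\mathrm{PGL}_2(\C)$, each having at least
\[
2d+c\,d^{1/3}(\log d)^{-2/3}
\]
preperiodic points in $\PQ$.
\end{thm}

The proof is in Section \ref{sec:family}. A small example of the construction, obtained by translating two six-point sets listed in \cite[Section 2]{AL}, is $\varphi_t=F_t/G_t$, where
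\begin{align*}
F_t&=(3x-t)(5x-t-1)(3x-t-2)(x-t-3)(4x-t-4)(2x-t-5),\\
G_t&=(4x-t)(2x-t-1)(5x-t-2)(3x-t-3)(x-t-4)(3x-t-5).
\end{align*}
For all but finitely many $t\in\Q$ this map has degree $6$ and takes the value $1$ at $-2,-1,0,1$ and $\infty$. With its zeros and poles, this gives $17$ rational preperiodic points.

Our lower bounds for $B'_d$ leave the leading term unchanged, which prompts the following.

\begin{ques}
Is $B'_d=(2+o(1))d$?
\end{ques}

\section{Three fibres: Proof of Proposition \ref{prop:ones}}\label{sec:ones}

We first put Theorem FR into the form that we need.

\begin{lem}\label{lem:colour}
There is an absolute constant $\eta>0$ such that the following holds for all large $d$. If the subsets of a set of size $4d$ are coloured with at most $\exp(\eta d)$ colours, then there are subsets $I$ and $J$ of the same colour with
\[
|I\setminus J|=|J\setminus I|=d.
\]
\end{lem}

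\begin{proof}
Let $\gamma$ be given by Theorem FR for $\varepsilon=\tfrac14$, and define $\eta$ by $\exp(-2\eta)=(1-\gamma/2)^4$. Classify the subsets by colour and by size. For large $d$ the number of classes is at most $(4d+1)\exp(\eta d)<\exp(2\eta d)$. Hence some class has more than
\[
2^{4d}\exp(-2\eta d)=(2-\gamma)^{4d}
\]
members. By Theorem FR with $n=4d$ and $e=2d$, it contains sets $I$ and $J$ whose symmetric difference has size $2d$. As $|I|=|J|$, the lemma follows.
\end{proof}

From now on we fix
\[
\delta:=\min(1,\eta/90).
\]

\begin{proof}[Proof of Proposition \ref{prop:ones}]
Put $N=\lceil4\sqrt d\,\rceil\le5\sqrt d$. The number of rationals in $(0,1)$ of height at most $N$ is
\[
\Bigl(\frac3{\pi^2}+o(1)\Bigr)N^2=\Bigl(\frac{48}{\pi^2}+o(1)\Bigr)d.
\]
Now $48/\pi^2>4$, while $|S|\le W(S)\le\sqrt d$. So for large $d$ we can choose a set $A$ of $4d$ such rationals, disjoint from $S$.

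For $I\subset A$ and $b\in S$ put
\[
\rho_I(b):=\prod_{a\in I}\Res(a,b).
\]
We colour $I$ by the vector $(\rho_I(b))_{b\in S}$, and count the colours.

Fix $b\in S$ and let $X_b=10\sqrt d\,H(b)$, so that $\sqrt d\le X_b\le10d$. By \eqref{eq:res}, $\rho_I(b)$ is a product of at most $4d$ nonzero integers of absolute value at most $X_b$. Its prime factors are therefore at most $X_b$. The exponent of each is at most $4d\log_2(10d)$, which is less than $d^2$ for large $d$. By Chebyshev's estimate, the number of primes up to $X_b$ is
\[
\pi(X_b)\le\frac{2X_b}{\log X_b}\le\frac{4X_b}{\log d}.
\]
Allowing for the sign, we see that $\rho_I(b)$ takes at most
\[
2\,(d^2)^{\pi(X_b)}\le2\exp(8X_b)\le\exp(9X_b)
\]
values as $I$ varies. Thus the number of colours is at most
\[
\exp\Bigl(9\sum_{b\in S}X_b\Bigr)=\exp\bigl(90\sqrt d\,W(S)\bigr)\le\exp(\eta d).
\]

Take $I$ and $J$ as in Lemma \ref{lem:colour}, and put
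\[
\varphi(x):=\prod_{p/q\in I\setminus J}(qx-p)\Big/\prod_{p/q\in J\setminus I}(qx-p).
\]
This has the required form, with $I\setminus J$ as its set of zeros and $J\setminus I$ as its set of poles. Let $b=r/s\in S$. Since the numerator and denominator have the same degree, we may evaluate $\varphi(b)$ by replacing each factor $qx-p$ by $qr-ps$. This is valid for $b=\infty$ too. The factors indexed by $I\cap J$ are nonzero, so we obtain
\[
\varphi(b)=\frac{\rho_{I\setminus J}(b)}{\rho_{J\setminus I}(b)}=\frac{\rho_I(b)}{\rho_J(b)}=1.\qedhere
\]
\end{proof}

\section{Rational points: Proofs of Theorems \ref{thm:main} and \ref{thm:periodic}}\label{sec:main}

For a positive integer $h$ let
\[
S_h:=\{b\in\PQ:H(b)\le h\}.
\]
This set contains $0$, $\pm1$ and $\infty$, and is preserved by $x\mapsto-x$ and by $x\mapsto1/x$. Since $|S_h|=(12/\pi^2+o(1))h^2$, for large $h$ we have
\begin{equation}\label{eq:Sh}
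|S_h|\ge h^2\qquad\text{and}\qquad W(S_h)\le2h^3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $h=\lfloor(\delta\sqrt d/2)^{1/3}\rfloor$. By \eqref{eq:Sh}, Proposition \ref{prop:ones} applies to $S=S_h$. Let $f=\varphi$, which has degree $d$. Then $f$ sends the $u_i$ to $0$, the $v_i$ to $\infty$, and all of $S_h$ to $1$. As $0,1,\infty\in S_h$, the finite set
\[
\{u_1,\dots,u_d,v_1,\dots,v_d\}\cup S_h
\]
is mapped into itself, so all its points are preperiodic. It has at least $2d+h^2$ elements, and $h^2\ge\tfrac12(\delta/2)^{2/3}d^{1/3}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Write $d=2m+1$ and take $h=\lfloor(\delta\sqrt m/2)^{1/3}\rfloor$. Apply Proposition \ref{prop:ones} to $S_h$, with $m$ in place of $d$. Since $\varphi(\infty)=1$, we have $\lambda=1$. Put
\[
U(x):=\prod_{i=1}^m(x^2-u_i^2),\qquad V(x):=\prod_{i=1}^m(x^2-v_i^2),
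\]
so that $U(x)/V(x)=\varphi(x)\varphi(-x)$. The $4m$ numbers $\pm u_i,\pm v_i$ are distinct. Because $S_h=-S_h$, they lie outside $S_h$, and
\begin{equation}\label{eq:UV}
U(b)=V(b)\ne0\qquad(b\in S_h,\ b\ne\infty).
\end{equation}

Now define
\begin{align*}
F(x)&:=(x^2+1)V(x)-(x^2-1)U(x),\\
G(x)&:=(x^2+1)V(x)+(x^2-1)U(x).
\end{align*}
Both polynomials are even. As $U$ and $V$ are monic, $\deg F\le2m$ and $\deg G=2m+2$. By \eqref{eq:UV} we have $F(0)\ne0$ and $G(0)=0$, so $x^2$ divides $G$. Hence
\[
f(x):=\frac{xF(x)}{G(x)}=\frac{F(x)}{G(x)/x}
\]
has degree at most $2m+1$, and it interchanges $0$ and $\infty$. Furthermore:
\begin{itemize}
\item at a root $x$ of $U$ we have $F(x)=G(x)\ne0$, so $f(x)=x$;
\item at a root $x$ of $V$ we have $F(x)=-G(x)\ne0$, so $f(x)=-x$;
\item at $b\in S_h\setminus\{0,\infty\}$ we have $F(b)=2V(b)$ and $G(b)=2b^2V(b)$, so $f(b)=1/b$.
\end{itemize}
So all $4m+|S_h|$ of these points have period $1$ or $2$.

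The roots of $U$, together with $\pm1$, are $2m+2$ fixed points of $f$. Since $f$ is not the identity, it has at most $\deg f+1$ fixed points. Therefore $\deg f=2m+1=d$. Finally $4m+|S_h|\ge2d-2+h^2$, and $h^2$ has order $d^{1/3}$.
\end{proof}

\section{Families of maps: Proof of Theorem \ref{thm:family}}\label{sec:family}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Take
\[
h=\Bigl\lfloor\Bigl(\frac{\delta\sqrt d}{2\log d}\Bigr)^{1/3}\Bigr\rfloor,
\]
so that $W(S_h)\le\delta\sqrt d/\log d$ by \eqref{eq:Sh}. Let $N=\lceil2\sqrt d\,\rceil\le3\sqrt d$, and let $A$ be any set of $4d$ pairs $(p,q)\in\{1,\dots,N\}^2$. These pairs need not be coprime. Colour $I\subset A$ by recording, for each $b=r/s\in S_h$, the multiset
\[
\{\,qr-ps:(p,q)\in I\,\}.
\]
Its members are integers of absolute value at most $6\sqrt d\,H(b)$. There are at most $13\sqrt d\,H(b)$ such integers, and each has at most $4d+1\le d^2$ possible multiplicities. So the number of colours is at most
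\[
\exp\bigl(26\sqrt d\,(\log d)\,W(S_h)\bigr)\le\exp(\eta d).
\]

Take $I$ and $J$ as in Lemma \ref{lem:colour}. Removing $I\cap J$ from both, we see that $I\setminus J$ and $J\setminus I$ also have the same colour. Put
\[
\varphi_t(x):=\prod_{(p,q)\in I\setminus J}(qx-p-t)\Big/\prod_{(p,q)\in J\setminus I}(qx-p-t).
\]
The roots $(p+t)/q$ of these $2d$ factors are distinct nonconstant polynomials in $t$. So, for all $t\in\Q$ outside a finite set, they are distinct and lie outside $S_h$. We consider only these $t$, for which $\varphi_t$ has degree $d$.

For $b=r/s\in S_h$ we evaluate $\varphi_t(b)$ by replacing each factor by the nonzero number $(qr-ps)-ts$. The numerator and the denominator then have the same factors, so $\varphi_t(b)=1$. As in the proof of Theorem \ref{thm:main}, $\varphi_t$ has at least $2d+h^2$ rational preperiodic points. Here $h^2$ has order $d^{1/3}(\log d)^{-2/3}$.

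It remains to show that each conjugacy class contains $\varphi_t$ for only finitely many $t$. For a map $g$ of degree $d$, let $Y(g)$ be the finite set of points $x\in\mathbb{P}^1(\C)$ such that $g(g(x))$ is fixed by $g$. The cross-ratios of quadruples of distinct points of $Y(g)$ form a finite set, which depends only on the conjugacy class of $g$. Fix $(p,q)\in I\setminus J$. Then $Y(\varphi_t)$ contains $0$, $1$, $\infty$ and $(p+t)/q$, so $(p+t)/q$ is one of these cross-ratios. Within one conjugacy class this leaves finitely many values of $t$.
\end{proof}

\section{Common preperiodic points: Proof of Theorem \ref{thm:common}}\label{sec:common}

Doyle and Hyde compare a polynomial $P$ with $P+1$, where both preserve a long interval of integers, and take the preimage of an interval under $P$. We use the same device one iterate later. If $P$ is an odd polynomial plus a constant, then the second iterates of $P$ and $-P$ differ by a constant, so we can take the preimage under a map of degree $d^2$.

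We need an odd polynomial that is small on many consecutive integers. Like the explicit polynomials of \cite{DH}, ours comes from interpolating a periodic sequence.

\begin{lem}\label{lem:odd}
For each $m\ge1$ there is an odd polynomial $g\in\Q[x]$ of degree $2m+1$ such that $g(j)\in\{0,\pm1,\pm2\}$ for all integers $j$ with $|j|\le m+2$.
\end{lem}

\begin{proof}
Let $\chi(j)=0,1,1,0,-1,-1$ according as $j\equiv0,1,\dots,5\pmod6$. Write $\Delta w(j)=w(j+1)-2w(j)+w(j-1)$. Then $\chi$ is odd and $\Delta\chi=-\chi$.

Let $g$ be the polynomial of degree at most $2m+2$ that agrees with $\chi$ at the integers $j$ with $|j|\le m+1$. By uniqueness $g$ is odd, so $\deg g\le2m+1$. Since
\[
\Delta^mg(1)=\Delta^m\chi(1)=(-1)^m\ne0,
\]
we have $\deg g\ge2m$, and hence $\deg g=2m+1$.

Now $\Delta^{m+1}g=0$, and $\chi-g$ vanishes at $-m,\dots,m+1$. Therefore
\[
\chi(m+2)-g(m+2)=\Delta^{m+1}(\chi-g)(1)=(-1)^{m+1}.
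\]
This gives the assertion for $j=m+2$, and by oddness for $j=-m-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
Write $d=2m+1$, take $g$ from Lemma \ref{lem:odd}, and put $P=g+1$ and $Q=-P$. On the set $Z=\{j\in\Z:|j|\le m+2\}$, both $P$ and $Q$ take integer values of absolute value at most $3\le m+2$. So both map $Z$ into itself. As $g$ is odd,
\begin{equation}\label{eq:second}
Q(Q(x))=-g(-P(x))-1=g(P(x))-1=P(P(x))-2.
\end{equation}

Let $T=\{-m,\dots,m+2\}$, a set of $d+2$ integers. If $P(P(z))\in T$, then by \eqref{eq:second} both $P(P(z))$ and $Q(Q(z))$ lie in $Z$. Hence $z$ is preperiodic for both $P$ and $Q$. Counted with multiplicity, there are $(d+2)d^2$ such $z\in\C$. A solution of multiplicity $\mu$ is a zero of order $\mu-1$ of $(P\circ P)'$, which has degree $d^2-1$. So the number of distinct solutions is at least
\[
(d+2)d^2-(d^2-1)=d^3+d^2+1.
\]

Suppose that $\Prep(P)=\Prep(Q)$, and let $E$ be the intersection of this set with $\C$. Then $E$ is nonempty. It is bounded, because points of large modulus tend to $\infty$ under $P$. Images and preimages of preperiodic points are preperiodic, so $P(E)=E=Q(E)$. Now \eqref{eq:second} gives $E=E-2$, which is impossible for a nonempty bounded set.

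The bound for $C_d$ follows at once for odd $d$. For even $d\ge4$ we use degree $d-1$, noting that $(d-1)^3+(d-1)^2=d(d-1)^2$.
\end{proof}

For example, when $d=3$ we have $P(x)=1+(7x-x^3)/6$, and the theorem gives $C_3\ge37$.

\section{Some Final Comments on the Method}

Every finite set $S\subset\PQ$ has $W(S)\gg|S|^{3/2}$, since only $O(h^2)$ points have height at most $h$. So no other choice of $S$ in Proposition \ref{prop:ones} would improve the exponent $\tfrac13$. We prove no upper bounds, and we do not know whether the exponent $\tfrac13$ in Theorem \ref{thm:main}, or the exponent $3$ in Theorem \ref{thm:common}, is best possible.

The poles of $\varphi$ come from dividing one product of linear factors by another. The counting argument gives no way to move them all to $\infty$, and for this reason it says nothing about $B_d$.

Lastly, the cycles in Theorem \ref{thm:periodic} are very short. It would be interesting to know whether a single rational cycle of a map of degree $d$ can exceed $2d$ in length by an arbitrarily large amount. Data for small degrees are collected in \cite{Hu1,Hu2}.

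\end{document}
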